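\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathcal N}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\Mlt}{\operatorname{Mlt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ld}{\backslash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Complete regularity of nilpotent topological algebras]{Framed partitions of unity and complete regularity of nilpotent topological loops and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every nilpotent topological loop is completely regular. Consequently, so is every nilpotent topological algebra in a congruence modular variety. The same conclusion holds for conjugacy closed loops, for Buchsteiner loops, and for congruence solvable loops with locally quasi-convex factors. These results follow from a three-space theorem for a covering property that implies complete regularity. The theorem assumes no countability or completeness, and no continuous local sections.
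\end{abstract}
\maketitle

Pontryagin proved that topological groups are completely regular. Banakh and Ravsky \cite{BR1}, \cite{BR2} showed that continuity of inversion can be replaced by regularity, and extended the theorem to regular topological monoids with open shifts. These proofs depend on associativity, which makes the sets $\{(x,y):y\in xU\}$ a base of a quasi-uniformity.

Without associativity one still gets regularity: topological loops are regular by the work of Mal'tsev \cite{Mal} and Hofmann \cite{Hof}. Complete regularity was asked for rectifiable spaces, a class containing all topological loops, in \cite[Open Problem 5.7.7]{AT}, and for topological gyrogroups by Atiponrat \cite{At}. The answer is positive in the first-countable case by Gul'ko's metrization theorem \cite{Gul}. Other positive results impose a substitute for associativity. They cover loops with an invariant uniformity \cite{Hud}, micro-associative gyrogroups \cite{AM}, gyrogroups with neighborhoods invariant or locally invariant under gyrations \cite{BL}, \cite{JX}, and right-cancellable protomodular algebras \cite{Zan}.

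Here we prove complete regularity for all nilpotent topological loops, and hence for all nilpotent topological algebras in congruence modular varieties. Already in nilpotency class two, the sets $\{(x,y):y\in xU\}$ may fail to define a quasi-uniformity on every neighborhood of the unit (Example~\ref{ex}). We do not settle the two questions above in full generality. Our results answer them for loops built by finitely many extensions of the kinds described in Definition~\ref{adm}.

Section~\ref{s1} introduces framed loops, in which a bounded number of translations carries any neighborhood of the unit over each member of some partition of unity. Section~\ref{s2} contains the main construction. It combines successive approximation by partitions of unity, as in Michael's selection theorem \cite{Mic}, with the dyadic construction of Urysohn functions on groups. As in \cite{BR1}, \cite{BR2}, the dyadic sets are defined directly, without infima over chains. The first $n$ neighborhoods then determine the function up to $2^{-n}$, so later neighborhoods may depend on the point of the quotient. The three-space theorem is proved in Section~\ref{s3}. Sections~\ref{s4} and~\ref{s5} apply it to loops and to general algebras.

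\section{Preliminaries}\label{s1}

\subsection{Topological spaces}
No separation axioms are assumed. A space is \emph{completely regular} if points and closed sets not containing them are separated by continuous real functions. For $f:X\to[0,1]$ put $\coz f=\{x:f(x)>0\}$. A \emph{partition of unity} is a family of continuous functions $\varphi_i:X\to[0,1]$ with sum $1$ whose sets $\coz\varphi_i$ form a locally finite family. Every open cover of a paracompact Hausdorff space or of a pseudometric space has a subordinate partition of unity, and so does every uniform cover of a uniform space; see \cite{Eng}.

\subsection{Topological loops}
A \emph{loop} is a set $L$ with a multiplication and a unit $e$ such that all translations $\ell_a:x\mapsto ax$ and $r_a:x\mapsto xa$ are bijective. We write $a\ld x=\ell_a^{-1}(x)$ and $x/a=r_a^{-1}(x)$. The translations generate the permutation group $\Mlt(L)$. In a \emph{topological loop} the multiplication and both divisions are continuous, so $\Mlt(L)$ consists of homeomorphisms. Let $\N(L)$ be the family of open neighborhoods of $e$.

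A \emph{normal subloop} $A$ is the kernel of a homomorphism $\pi$ of $L$ onto a loop $B=L/A$. The fibers of $\pi$ are the cosets $xA=Ax$. We give $B$ the quotient topology and do not require $A$ to be closed. Since $\pi^{-1}\pi(U)=\bigcup_{a\in A}Ua$, the map $\pi$ is open, and so $B$ is a topological loop. Each $\gamma\in\Mlt(L)$ permutes the cosets and induces an element $\bar\gamma\in\Mlt(B)$.

\begin{example}\label{ex}
Let $Q=\mathbb R^2$ with $(x,a)(y,b)=(x+y,a+b+x^2y)$. This topological loop is a central extension of $\mathbb R$ by $\mathbb R$. For $z=(x,0)$ and $u=(t,0)$ we have $z\ld((zu)u)=(2t,2xt^2+t^3)$, which is unbounded in $x$ when $t\ne0$. Every $O\in\N(Q^\omega)$ contains a whole factor $Q$. Hence there is $U\in\N(Q^\omega)$ such that no $V\in\N(Q^\omega)$ satisfies $O\cap((zV\cap O)V)\subset zU$ for all $z\in O$.
\end{example}

\subsection{Framed loops}
For $U\subset L$ and $d\ge0$ let $\Phi_d(U)$ be the set of compositions of $d$ translations from $\{\ell_u,r_u:u\in U\}$. We call these compositions \emph{frames}. If $e\in U$, then $\id\in\Phi_d(U)$. Only finitely many patterns of left and right translations occur in $\Phi_d(U)$. Thus for every $O\in\N(L)$ there is $U\in\N(L)$ with $\gamma(U)\subset O$ for all $\gamma\in\Phi_d(U)$. We use similar consequences of continuity without comment.

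\begin{definition}\label{fr}
A topological loop $L$ is \emph{$d$-framed} if for every $U\in\N(L)$ there is $V\in\N(L)$ with the following property. For every $W\in\N(L)$ there are a partition of unity $(\varphi_i)_{i\in I}$ on $L$ and frames $\gamma_i\in\Phi_d(L)$ such that
\begin{enumerate}
\item $\coz\varphi_i\subset\gamma_i(W)$ for all $i$;
\item $\gamma_i\in\Phi_d(U)$ whenever $\coz\varphi_i$ meets $V$.
\end{enumerate}
It is \emph{framed} if it is $d$-framed for some $d$.
\end{definition}

It is enough to check the condition for small $W$. The trivial loop is $0$-framed, and the definition is unchanged on passing to the opposite multiplication.

\begin{proposition}\label{cr}
Every framed topological loop is completely regular.
\end{proposition}

\begin{proof}
Let $L$ be $d$-framed and $O\in\N(L)$. Choose $U\in\N(L)$ with $\gamma(U)\subset O$ for all $\gamma\in\Phi_d(U)$. Take the corresponding $V$ and apply Definition~\ref{fr} with $W=U$. The sum of those $\varphi_i$ for which $\coz\varphi_i$ meets $V$ is continuous, equals $1$ on $V$, and vanishes outside $O$. Translations give such functions at the other points.
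\end{proof}

\begin{proposition}\label{one}
Suppose that for every $W\in\N(L)$ the cover $\{xW:x\in L\}$ has a subordinate partition of unity. Then $L$ is $1$-framed. In particular, topological groups and paracompact Hausdorff topological loops are $1$-framed.
\end{proposition}

\begin{proof}
Given $U$, choose $V$ with $V/V\subset U$. For $W\subset V$ use a partition subordinate to $\{xW\}$ and the frames $\ell_x$. If $xW$ meets $V$, then $x\in V/W\subset U$.
\end{proof}

\subsection{Admissible subloops}
Let $A$ be a normal subloop of $L$. For $\gamma\in\Mlt(L)$ and $z\in L$ define a permutation $\alpha_{\gamma,z}$ of $A$ by
$$\gamma(za)=\gamma(z)\,\alpha_{\gamma,z}(a),\qquad\text{that is,}\qquad \alpha_{\gamma,z}(a)=\gamma(z)\ld\gamma(za).$$
The definition gives the chain rule
\begin{equation}\label{chain}
\alpha_{\gamma\delta,z}=\alpha_{\gamma,\delta(z)}\circ\alpha_{\delta,z}.
\end{equation}
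We call $A$ \emph{affine} if $(za)b=z(ab)$ for all $z\in L$ and $a,b\in A$, and every $\alpha_{\gamma,z}$ is an automorphism of $A$. Then $A$ is a topological group acting on $L$ from the right. For $s,t,z$ in one coset and $a\in A$ we have
\begin{equation}\label{diff}
(t\ld s)(s\ld z)=t\ld z,\qquad s\ld(za)=(s\ld z)a.
\end{equation}
An affine subloop is \emph{rigid} if $\alpha_{\gamma,z}$ does not depend on $z$.

For a subset $N$ of a group put $N_{(k)}=\{a:a,a^2,\dots,a^k\in N\}$. If $N$ is a symmetric neighborhood of the unit, so is $N_{(k)}$. Call such a neighborhood \emph{stable} if for every $k$ there is $m$ with $N_{(m)}N_{(m)}\subset N_{(k)}$. A topological group is \emph{locally stable} if its stable neighborhoods, which need not be open, form a base at the unit.

Open subgroups are stable. Locally quasi-convex abelian groups are also locally stable. By definition they have a neighborhood base of sets
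$$N=\bigcap_{\chi\in S}\chi^{-1}\bigl([-\tfrac14,\tfrac14]+\mathbb Z\bigr),$$
where $S$ is a set of continuous characters with values in $\mathbb R/\mathbb Z$. The set $N_{(k)}$ is obtained by replacing $\frac14$ with $\frac1{4k}$, so $N_{(2k)}N_{(2k)}\subset N_{(k)}$. This class contains all subgroups of locally compact abelian groups and of locally convex spaces \cite{Ban}.

\begin{definition}\label{adm}
A normal subloop of a topological loop $L$ is \emph{admissible} if, in $L$ or in the opposite loop, it is affine and is either rigid or locally stable.
\end{definition}

\section{Equicontinuous Urysohn functions on extensions}\label{s2}

\begin{theorem}\label{main}
Let $A$ be an affine normal subloop of a topological loop $L$, and let $B=L/A$ be $d$-framed. Suppose that $A$ is rigid or locally stable. Then for every $O\in\N(L)$ there is a function $G:L\to[0,1]$ such that
\begin{enumerate}
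\item $G(e)>0$ and $\coz G\subset O$;
\item the pseudometric $\rho(z,z')=\sup_{v\in A}|G(zv)-G(z'v)|$ is continuous on $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_d$, and let $\pi:L\to B$ be the quotient map. Choose a symmetric neighborhood $N_0$ of $e$ in $A$ and $T_0\in\N(L)$ with
$$T_0N_0\subset O\quad\text{and}\quad (T_0\ld T_0)\cap A\subset N_0.$$
In the rigid case put $k_n=1$ for all $n$. In the locally stable case take $N_0$ stable, and choose positive integers $k_n$ with $k_0=1$ and
$$(N_0)_{(k_{n+1})}(N_0)_{(k_{n+1})}\subset(N_0)_{(k_n)}.$$

For $n\ge1$ choose recursively $U_n,T_n\in\N(L)$ and a symmetric neighborhood $N_n$ of $e$ in $A$ such that
\begin{itemize}
\item[(a)] $\gamma(U_n)\subset T_{n-1}$ for all $\gamma\in\Phi(U_n)$;
\item[(b)] $\alpha_{\gamma,z}(N_nN_n)\subset N_{n-1}$ for all $\gamma\in\Phi(U_n)$ and $z\in U_n$;
\item[(c)] $T_n\subset U_n$ and $(T_n\ld T_n)\cap A\subset(N_n)_{(k_n)}$.
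\end{itemize}
Condition (b) can be met because $\gamma(z)\ld\gamma(za)$ is jointly continuous in $z$, $a$ and the parameters of $\gamma$, and equals $e$ when all of them equal $e$. The set $T_n$ is chosen last.

A \emph{node} of length $n\ge0$ is a sequence $\sigma=(\gamma_1,\dots,\gamma_n)$ with $\gamma_j\in\Phi(U_j)$. Its \emph{successors} are the nodes of length $n+1$ extending it. Put
$$\gamma_\sigma=\gamma_1\circ\dots\circ\gamma_n,\qquad Z_\sigma=\gamma_\sigma(T_n).$$
The sets $Z_\sigma$ are open. By (a) and (c), $Z_\tau\subset Z_\sigma\subset T_0$ for each successor $\tau$ of $\sigma$. Define symmetric subsets of $A$, each containing $e$, by
$$M_\sigma=\begin{cases}
\alpha_{\gamma_\sigma,e}(N_n)&\text{in the rigid case},\\
(N_0)_{(k_n)}&\text{in the locally stable case}.
\end{cases}$$
In both cases $M_\emptyset=N_0$.

\begin{claim}\label{c1}
If $\tau$ is a successor of $\sigma$, then $M_\tau M_\tau\subset M_\sigma$. If $s,t\in Z_\sigma$ lie in one coset of $A$, then $s\ld t\in M_\sigma$.
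\end{claim}

\begin{proof}
In the rigid case the first assertion follows from \eqref{chain} and (b). In the locally stable case it follows from the choice of the $k_n$.

For the second assertion let $\sigma=(\gamma_1,\dots,\gamma_n)$. Write $s=\gamma_\sigma(s_0)$ and $t=\gamma_\sigma(s_0c)$ with $c\in A$ and $s_0,s_0c\in T_n$. By (c), $c\in(N_n)_{(k_n)}$, and we have $s\ld t=\alpha_{\gamma_\sigma,s_0}(c)$. This settles the rigid case. In the other case, \eqref{chain} gives
$$\alpha_{\gamma_\sigma,s_0}=\alpha_{\gamma_1,z_1}\circ\dots\circ\alpha_{\gamma_n,z_n},\qquad z_j=\gamma_{j+1}\cdots\gamma_n(s_0)\in T_j\subset U_j.$$
By (b) this homomorphism maps $N_n$ into $N_0$. It therefore maps $(N_n)_{(k_n)}$ into $(N_0)_{(k_n)}=M_\sigma$.
\end{proof}

\begin{claim}\label{c2}
There are functions $g_\sigma:A\to[0,1]$ such that, for every node $\sigma$ of length $n$,
\begin{itemize}
\item[(i)] $g_\sigma(e)=0$, and $g_\sigma=1$ outside $N_0$;
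\item[(ii)] $|g_\sigma(ca)-g_\sigma(a)|\le2^{-n}$ for all $c\in M_\sigma$ and $a\in A$;
\item[(iii)] $|g_\tau-g_\sigma|\le2^{-n-1}$ for every successor $\tau$ of $\sigma$.
\end{itemize}
\end{claim}

\begin{proof}
Let $D_n=\{j2^{-n}:0\le j\le2^n\}$. We define sets $P_\sigma(r)\subset A$ for $r\in D_n$, beginning with $P_\emptyset(0)=\{e\}$ and $P_\emptyset(1)=N_0$. For a successor $\tau$ of $\sigma$ put
$$P_\tau(r)=P_\sigma(r)\quad(r\in D_n),\qquad P_\tau(r+2^{-n-1})=M_\tau P_\sigma(r)\quad(r\in D_n,\ r<1).$$
We check by induction that
\begin{equation}\label{dy}
M_\sigma P_\sigma(r)\subset P_\sigma(r+2^{-n})\qquad(r\in D_n,\ r<1).
\end{equation}
This is clear for $n=0$. For a successor $\tau$ it holds at the points of $D_n$ by definition. At the point $r+2^{-n-1}$, where $r\in D_n$, Claim~\ref{c1} gives
$$M_\tau P_\tau(r+2^{-n-1})=M_\tau M_\tau P_\sigma(r)\subset M_\sigma P_\sigma(r)\subset P_\tau(r+2^{-n}).$$
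This proves \eqref{dy}. In particular, $P_\sigma(r)$ increases with $r$ and lies in $N_0$.

Put $g_\sigma(a)=\min\bigl(\{1\}\cup\{r\in D_n:a\in P_\sigma(r)\}\bigr)$. Property (i) is immediate, and (ii) follows from \eqref{dy} and the symmetry of $M_\sigma$. Finally, $g_\sigma(a)$ is the least element of $D_n$ that is at least $g_\tau(a)$, which gives (iii).
\end{proof}

Now define $f_\sigma:L\to[0,1]$ by
$$f_\sigma(z)=\min\bigl(\{1\}\cup\{g_\sigma(s\ld z):s\in Z_\sigma\cap zA\}\bigr).$$
These functions need not be continuous, but their oscillation is controlled.

\begin{claim}\label{c3}
Let $\sigma$ be a node of length $n$.
\begin{itemize}
\item[(i)] $f_\sigma=1$ outside $O$.
\item[(ii)] If $\tau$ is a successor of $\sigma$ and $z\in Z_\tau A$, then $|f_\tau(z)-f_\sigma(z)|\le2^{1-n}$.
\item[(iii)] Every $z\in Z_\sigma A$ has a neighborhood all of whose points $z'$ satisfy
$$\sup_{v\in A}|f_\sigma(z'v)-f_\sigma(zv)|\le2^{-n}.$$
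\end{itemize}
\end{claim}

\begin{proof}
If $f_\sigma(z)<1$, then $z\in Z_\sigma N_0\subset T_0N_0\subset O$. This proves (i).

By \eqref{diff} and Claims~\ref{c1} and~\ref{c2}(ii),
\begin{equation}\label{ap}
g_\sigma(s\ld z)-2^{-n}\le f_\sigma(z)\le g_\sigma(s\ld z)\qquad\text{for every }s\in Z_\sigma\cap zA.
\end{equation}
For (ii) take $s\in Z_\tau\cap zA\subset Z_\sigma$. Applying \eqref{ap} to both nodes and using Claim~\ref{c2}(iii) gives the bound $2^{-n-1}+2^{-n-1}+2^{-n}=2^{1-n}$.

For (iii) write $z=sa$ with $s\in Z_\sigma$ and $a\in A$. The set $Z_\sigma a$ is an open neighborhood of $z$. If $z'=s'a$ with $s'\in Z_\sigma$, then $s'\ld(z'v)=av=s\ld(zv)$ for every $v\in A$. By \eqref{ap}, both $f_\sigma(z'v)$ and $f_\sigma(zv)$ lie in $[g_\sigma(av)-2^{-n},g_\sigma(av)]$.
\end{proof}

We next average the functions $f_\sigma$ using partitions of unity on $B$. For $n\ge4$ let $V_n\in\N(B)$ correspond to $\pi(U_n)$ in Definition~\ref{fr}. For $n\ge3$ put
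$$W_n=\pi(T_n)\cap V_{n+1}.$$
For each $n\ge4$ take the partition of unity given by that definition for $W_n$. Keep only the functions whose cozero sets meet $V_n$, and lift the parameters of their frames from $\pi(U_n)$ to $U_n$. We obtain a locally finite family $(\varphi_i)_{i\in I_n}$ of continuous functions on $B$ and frames $\delta_i\in\Phi(U_n)$ such that
\begin{equation}\label{pu}
\sum_{i\in I_n}\varphi_i=1\ \text{ on }V_n,\qquad \coz\varphi_i\subset\bar\delta_i(W_n).
\end{equation}
We take the index sets $I_n$ pairwise disjoint.

For $n\ge3$ let $J_n=I_4\times\dots\times I_n$, so that $J_3$ consists of the empty sequence. To $\mathbf i=(i_4,\dots,i_n)\in J_n$ assign the node
$$\sigma(\mathbf i)=(\id,\id,\id,\delta_{i_4},\dots,\delta_{i_n})$$
of length $n$. Define continuous functions $w_{\mathbf i}:W_3\to[0,1]$ by $w_\emptyset=1$ and
$$w_{\mathbf ij}(x)=w_{\mathbf i}(x)\,\varphi_j\bigl(\bar\gamma_{\sigma(\mathbf i)}^{-1}(x)\bigr)\qquad(\mathbf i\in J_n,\ j\in I_{n+1}).$$

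\begin{claim}\label{c4}
For every $n\ge3$ the family $(w_{\mathbf i})_{\mathbf i\in J_n}$ is a partition of unity on $W_3$. For each $\mathbf i\in J_n$ we have $\coz w_{\mathbf i}\subset\pi(Z_{\sigma(\mathbf i)})$ and $\sum_{j\in I_{n+1}}w_{\mathbf ij}=w_{\mathbf i}$.
\end{claim}

\begin{proof}
We have $\coz w_{\mathbf i}\subset\bar\gamma_{\sigma(\mathbf i)}(W_n)$. For $n=3$ this is trivial, and for $n>3$ it follows from \eqref{pu}. The inclusion $W_n\subset\pi(T_n)$ now gives $\coz w_{\mathbf i}\subset\pi(Z_{\sigma(\mathbf i)})$. The inclusion $W_n\subset V_{n+1}$ and \eqref{pu} give $\sum_jw_{\mathbf ij}=w_{\mathbf i}$. For fixed $\mathbf i$, the sets $\coz w_{\mathbf ij}$ form a locally finite family of subsets of $\coz w_{\mathbf i}$. The first assertion follows by induction.
\end{proof}

On the open set $E=\pi^{-1}(W_3)$ define
$$F_n(z)=\sum_{\mathbf i\in J_n}w_{\mathbf i}(\pi z)\,f_{\sigma(\mathbf i)}(z)\qquad(n\ge3).$$
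Claims~\ref{c3}(ii) and~\ref{c4} give $|F_{n+1}-F_n|\le2^{1-n}$. Hence $F_n$ converges uniformly to a function $F:E\to[0,1]$. By Claim~\ref{c3}(i), $F=1$ on $E\setminus O$. Since $e\in T_3=Z_{\sigma(\emptyset)}$, we have $F_3(e)=0$, and so $F(e)\le\sum_{n\ge3}2^{1-n}=\frac12$.

\begin{claim}\label{c5}
For every $z\in E$ we have $\sup_{v\in A}|F(z'v)-F(zv)|\to0$ as $z'\to z$.
\end{claim}

\begin{proof}
Fix $n\ge3$. Since $\pi(zv)=\pi(z)$ for $v\in A$,
\begin{align*}
|F_n(z'v)-F_n(zv)|\le{}&\sum_{\mathbf i\in J_n}|w_{\mathbf i}(\pi z')-w_{\mathbf i}(\pi z)|\\
&+\sum_{\mathbf i\in J_n}w_{\mathbf i}(\pi z)\,|f_{\sigma(\mathbf i)}(z'v)-f_{\sigma(\mathbf i)}(zv)|.
\end{align*}
By local finiteness, the first sum tends to zero as $z'\to z$. Only finitely many weights in the second sum are nonzero, and for these $z\in Z_{\sigma(\mathbf i)}A$. By Claim~\ref{c3}(iii), the second sum is at most $2^{-n}$ for all $v$ once $z'$ is close to $z$. The claim follows from the uniform convergence of $F_n$.
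\end{proof}

By Proposition~\ref{cr} there is a continuous $h:B\to[0,1]$ with $h(e)=1$ and $\overline{\coz h}\subset W_3$. Put $G(z)=h(\pi z)(1-F(z))$ for $z\in E$, and $G(z)=0$ otherwise. Then (1) holds. At points $z\in E$, Claim~\ref{c5} shows that $\rho(z,z')\to0$ as $z'\to z$. Every other point lies in the open $A$-invariant set $L\setminus\pi^{-1}(\overline{\coz h})$, on which $G$ vanishes. This proves (2).
\end{proof}

\section{A three-space theorem for framed loops}\label{s3}

Theorem~\ref{main} already shows that $L$ is completely regular. Its second conclusion allows the argument to be iterated.

\begin{theorem}\label{three}
If $A$ is an admissible normal subloop of a topological loop $L$ and $L/A$ is $d$-framed, then $L$ is $(d+1)$-framed.
\end{theorem}

\begin{proof}
Passing to the opposite loop if necessary, we may assume that Theorem~\ref{main} applies. Put $B=L/A$. Given $U\in\N(L)$, choose $U'\in\N(L)$ with $U'\subset U$ and
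\begin{equation}\label{small}
w\ld\gamma^{-1}(z)\in U\qquad\text{for all }w,z\in U'\text{ and }\gamma\in\Phi_d(U').
\end{equation}
Let $V'\in\N(B)$ correspond to $\pi(U')$ in Definition~\ref{fr}. We show that $V=U'\cap\pi^{-1}(V')$ works for $U$.

Let $W\in\N(L)$; we may assume $W\subset U'$. Take $G$ and $\rho$ from Theorem~\ref{main} for $O=W$. For $v\in A$ the set
$$C_v=\{z\in L:G(zv^{-1})>0\}\subset Wv$$
is $\rho$-open. The union of these sets is $C=\pi^{-1}(W')$, where $W'=\pi(\coz G)\in\N(B)$. The pseudometric space $(C,\rho)$ has a partition of unity $(\psi_v)_{v\in A}$ with $\coz\psi_v\subset C_v$. As $\rho$ is continuous, this is also a partition of unity for the original topology of $C$.

By Proposition~\ref{cr} there is $W''\in\N(B)$ with $\overline{W''}\subset W'$. Take a partition of unity $(\varphi_i)$ on $B$ given by Definition~\ref{fr} for $W''$. Lift its frames to $\gamma_i\in\Phi_d(L)$, choosing $\gamma_i\in\Phi_d(U')$ whenever $\coz\varphi_i$ meets $V'$. Define
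$$\chi_{i,v}(z)=\begin{cases}
\varphi_i(\pi z)\,\psi_v(\gamma_i^{-1}z)&\text{if }z\in\gamma_i(C),\\
0&\text{otherwise}.
\end{cases}$$
The closure of $\coz(\varphi_i\circ\pi)$ lies in the open set $\gamma_i(C)$. So for fixed $i$ the functions $\chi_{i,v}$ are continuous, form a locally finite family on $L$, and have sum $\varphi_i\circ\pi$. Hence $(\chi_{i,v})$ is a partition of unity on $L$.

We have $\coz\chi_{i,v}\subset\gamma_ir_v(W)$ and $\gamma_ir_v\in\Phi_{d+1}(L)$. Suppose that $\coz\chi_{i,v}$ contains a point $z\in V$. Then $\coz\varphi_i$ meets $V'$, so $\gamma_i\in\Phi_d(U')$. Also $\gamma_i^{-1}(z)=wv$ for some $w\in W$, so $v\in U$ by \eqref{small}. Thus $\gamma_ir_v\in\Phi_{d+1}(U)$.
\end{proof}

Induction and Propositions~\ref{cr} and~\ref{one} give our general result.

\begin{theorem}\label{series}
Let $\{e\}=A_0\subset A_1\subset\dots\subset A_n$ be normal subloops of a topological loop $L$ such that $A_{i+1}/A_i$ is admissible in $L/A_i$ for every $i<n$. If $L/A_n$ is framed, then $L$ is framed and completely regular. This applies in particular when $L/A_n$ is a group or is paracompact Hausdorff.
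\end{theorem}

\section{Nilpotent, conjugacy closed and solvable loops}\label{s4}

The \emph{nucleus} of a loop $L$ consists of those $a$ for which
$$(ax)y=a(xy),\qquad(xa)y=x(ay),\qquad(xy)a=x(ya)$$
for all $x,y\in L$. The \emph{center} consists of the elements of the nucleus that commute with every element. A loop is (centrally) \emph{nilpotent} if it has normal subloops $\{e\}=A_0\subset\dots\subset A_n=L$ with each $A_{i+1}/A_i$ in the center of $L/A_i$.

\begin{proposition}\label{nuc}
A normal subloop $A$ contained in the nucleus is affine and rigid.
\end{proposition}

\begin{proof}
Clearly $(za)b=z(ab)$ for $a,b\in A$, and $\ell_y(za)=\ell_y(z)a$. Normality makes $a\mapsto a'=y\ld(ay)$ a permutation of $A$, and
$$r_y(za)=z(ay)=z(ya')=r_y(z)a'.$$
Thus $\alpha_{\gamma,z}$ is independent of $z$ when $\gamma$ is a translation. By \eqref{chain} the same holds for all $\gamma\in\Mlt(L)$; write $\alpha_\gamma=\alpha_{\gamma,z}$. Applying $\gamma$ to $z(ab)=(za)b$ gives $\alpha_\gamma(ab)=\alpha_\gamma(a)\alpha_\gamma(b)$.
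\end{proof}

\begin{corollary}\label{nil}
A topological loop $L$ is completely regular if it has normal subloops $\{e\}=A_0\subset\dots\subset A_n=L$ with each $A_{i+1}/A_i$ in the nucleus of $L/A_i$. In particular, every nilpotent topological loop is completely regular.
\end{corollary}

A topological gyrogroup is a topological loop, since both divisions are compositions of its addition and inversion. So Corollary~\ref{nil} answers Atiponrat's question positively for nilpotent gyrogroups.

A loop is \emph{conjugacy closed} if its left translations are closed under conjugation by left translations, and likewise for right translations. A \emph{Buchsteiner loop} satisfies $x\ld((xy)z)=(y(zx))/x$. In both classes the nucleus is normal and the quotient by it is an abelian group. For the first class this is Basarab's theorem (see \cite{KKP}), and for the second it is proved in \cite{CDK}.

\begin{corollary}
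All conjugacy closed topological loops and all topological Buchsteiner loops are completely regular.
\end{corollary}

By \cite{SV}, a normal subloop $A$ is \emph{abelian in $L$} in the sense of commutator theory exactly when $A$ is an abelian group and $L$ can be identified algebraically with $A\times(L/A)$ so that
$$(a,x)(b,y)=\bigl(\phi_{x,y}(a)+\psi_{x,y}(b)+\theta_{x,y},\;xy\bigr).$$
Here $\phi_{x,y}$ and $\psi_{x,y}$ are automorphisms of $A$, $\phi_{x,e}=\psi_{e,x}=\id$, and $\theta_{x,e}=\theta_{e,x}=0$. No continuity of this identification is required. Such a subloop is affine: the formula gives $(za)b=z(ab)$, and shows that all translations act between cosets by affine bijections. A loop is \emph{congruence solvable} if it has normal subloops $\{e\}=A_0\subset\dots\subset A_n=L$ with each $A_{i+1}/A_i$ abelian in $L/A_i$.

\begin{corollary}\label{solv}
A congruence solvable topological loop is completely regular if it has such a series with locally stable factors. In particular, this holds if the factors are locally quasi-convex.
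\end{corollary}

Local stability is used only to obtain Claim~\ref{c1} when $\alpha_{\gamma,z}$ varies with $z$. We have not been able to remove it.

\begin{problem}
Is every congruence solvable topological loop framed?
\end{problem}

\section{Nilpotent topological algebras}\label{s5}

A \emph{topological algebra} is a nonempty space with a family of continuous finitary operations. Its \emph{polynomials} are the operations built from these and from constants, so they are continuous. A congruence $\theta$ is \emph{central} if, for every polynomial $t$, every $(a,b)\in\theta$ and all tuples $\bar y,\bar z$,
$$t(a,\bar y)=t(a,\bar z)\ \Longrightarrow\ t(b,\bar y)=t(b,\bar z).$$
An algebra $X$ is \emph{nilpotent} if there are congruences $\theta_0\subset\dots\subset\theta_n$, from equality to $X\times X$, with each $\theta_{i+1}/\theta_i$ central in $X/\theta_i$.

We use the following result of commutator theory \cite[Chapter 7]{FM}. If $X$ is a nilpotent algebra in a congruence modular variety and $e\in X$, then $X$ has binary polynomials $\cdot$, $\ld$, $/$ that are the multiplication and divisions of a loop with unit $e$.

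\begin{theorem}
Every nilpotent topological algebra in a congruence modular variety is completely regular. If it is a $T_0$-space, it is Tychonoff.
\end{theorem}

\begin{proof}
The quoted polynomials make $X$ a topological loop. Each $\theta_i$ is a congruence of this loop, so the $\theta_i$-class $A_i$ of $e$ is a normal subloop. On $X/\theta_i$ consider the polynomial
$$t(u,y,z)=(u(yz))\ld((uy)z).$$
We have $t(e,y,z)=e=t(e,e,e)$. For $a\in A_{i+1}/A_i$, centrality gives $t(a,y,z)=t(a,e,e)=e$, that is, $(ay)z=a(yz)$. Placing $u$ in the second or third position gives the other two associativity conditions. Thus $A_{i+1}/A_i$ lies in the nucleus of $X/A_i$, and Corollary~\ref{nil} applies. A completely regular $T_0$-space is Tychonoff.
\end{proof}

Varieties with a Mal'tsev term are congruence modular. The theorem therefore covers all nilpotent topological quasigroups, Mal'tsev algebras and protomodular algebras, the last without the cancellation hypothesis of \cite{Zan}.

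\begin{thebibliography}{99}
\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press and World Scientific, 2008.
\bibitem{At} W.~Atiponrat, \emph{Topological gyrogroups: generalization of topological groups}, Topology Appl. 224 (2017), 73--82.
\bibitem{AM} W.~Atiponrat, R.~Maungchang, \emph{Complete regularity of paratopological gyrogroups}, Topology Appl. 270 (2020), 106951.
\bibitem{BR1} T.~Banakh, A.~Ravsky, \emph{Each regular paratopological group is completely regular}, Proc. Amer. Math. Soc. 145 (2017), 1373--1382.
\bibitem{BR2} T.~Banakh, A.~Ravsky, \emph{Quasi-pseudometrics on quasi-uniform spaces and quasi-metrization of topological monoids}, arXiv preprint, December 2014.
\bibitem{Ban} W.~Banaszczyk, \emph{Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Math. 1466, Springer, 1991.
\bibitem{BL} M.~Bao, F.~Lin, \emph{Submetrizability of strongly topological gyrogroups}, arXiv:2003.06132.
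\bibitem{CDK} P.~Cs\"org\H{o}, A.~Dr\'apal, M.~Kinyon, \emph{Buchsteiner loops}, Internat. J. Algebra Comput. 19 (2009), 1049--1088.
\bibitem{Eng} R.~Engelking, \emph{General Topology}, Heldermann, 1989.
\bibitem{FM} R.~Freese, R.~McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge Univ. Press, 1987.
\bibitem{Gul} A.~S.~Gul'ko, \emph{Rectifiable spaces}, Topology Appl. 68 (1996), 107--112.
\bibitem{Hof} K.~H.~Hofmann, \emph{Topologische Loops}, Math. Z. 70 (1958), 13--37.
\bibitem{Hud} S.~Hudson, \emph{Topological loops with invariant uniformities}, Trans. Amer. Math. Soc. 109 (1963), 181--190.
\bibitem{JX} Y.~Jin, L.-H.~Xie, \emph{On paratopological gyrogroups}, arXiv:2104.00956.
\bibitem{KKP} M.~Kinyon, K.~Kunen, J.~D.~Phillips, \emph{Diassociativity in conjugacy closed loops}, Comm. Algebra 32 (2004), 767--786.
\bibitem{Mal} A.~I.~Mal'tsev, \emph{On the general theory of algebraic systems}, Mat. Sb. 35(77) (1954), 3--20.
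\bibitem{Mic} E.~Michael, \emph{Continuous selections I}, Ann. of Math. 63 (1956), 361--382.
\bibitem{SV} D.~Stanovsk\'y, P.~Vojt\v{e}chovsk\'y, \emph{Abelian extensions and solvable loops}, Results Math. 66 (2014), 367--384.
\bibitem{Zan} D.~Zangurashvili, \emph{On the implication $T_0\Rightarrow T_{3\frac12}$ for some topological protomodular algebras}, arXiv:1905.07600.
\end{thebibliography}
\end{document}
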